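\documentclass[11pt]{article}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\title{The Optimal Rate of Homogenization for Scalar Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Solutions of $\dot u=f(u/\eps,t/\eps,u,t)$, with $f$ periodic in its first two arguments and non-increasing in the third, converge as $\eps\to0$ to solutions of an effective equation whose velocity is a rotation number. The known error bound on time intervals of order one, due to Ibrahim and Monneau, is $\mathcal{O}(1/|\log\eps|)$. The obstacle to a better bound is that the effective velocity is typically a devil's staircase, with a fold of limit cycles at the edge of each step. We show that for $C^3$ data the error is $\mathcal{O}(\sqrt{\eps})$, and that this rate cannot be improved, even for trigonometric polynomials. No hyperbolicity, transversality, or arithmetic condition is imposed, and no initial conditions are excluded. The proof adapts the moving-frame reduction at a fold of limit cycles, developed for torus canards, and makes it uniform over cycles of all periods. It yields a sharp averaging theorem for the rotation of a slowly drifting circle diffeomorphism. We also obtain the rate $\sqrt{\eps}$ for the associated transport equations.

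\vspace{8pt}\noindent \textbf{Keywords}\qquad Homogenization, averaging, rate of convergence, rotation number, fold of limit cycles, slow/fast system, circle diffeomorphism

\vspace{8pt}\noindent \textbf{AMS subject classifications}\quad 34C29, 34E15, 35B27, 37E10, 37E45
\end{abstract}

%---------------------------------------------------------------------------------
\section{Introduction}\label{sec:intro}
%---------------------------------------------------------------------------------

Motion through a fine periodic structure occurs in models of phase boundaries \cite{ACJ,Menon}, of dislocations \cite{ImbertMonneau}, and of forced phase oscillators with drifting parameters. The basic equation of this kind is
\begin{equation}\label{eq:main}
\dot u^{\eps}=f\left(\frac{u^{\eps}}{\eps},\frac{t}{\eps},u^{\eps},t\right),\qquad u^{\eps}(0)=u_0,
\end{equation}
where $0<\eps\ll1$ and $f$ has period one in its first two arguments. It is a slow/fast system in which $x=u/\eps$ and $\tau=t/\eps$ move rapidly on a torus while $u$ and $t$ drift. The drift is governed in the limit by
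\begin{equation}\label{eq:effective}
\dot u^0=\overline f(u^0,t),\qquad u^0(0)=u_0,
\end{equation}
where $\overline f(u,t)$ is the rotation number of the fast flow with $(u,t)$ frozen.

The homogenization of \eqref{eq:main} goes back to Piccinini \cite{Piccinini}. Ibrahim and Monneau \cite{IM} made it quantitative: if $f$ is bounded, Lipschitz, and non-increasing in $u$, then $u^{\eps}-u^0=\mathcal{O}(1/|\log\eps|)$ on bounded time intervals. Ni \cite{Ni} obtained the sharp rate $\mathcal{O}(\eps)$ when $f$ does not depend on the slow variables. In the general case he improved the estimate for short times, but the bound for times of order one remained logarithmic. This contrasts with convex coercive Hamilton--Jacobi equations, where optimal rates are known \cite{TranYu}.

The difficulty lies in the structure of $\overline f$. The fast flow typically phase-locks at every rational rotation number, and each locking region is bounded by folds of limit cycles. Classical averaging along hyperbolic cycles \cite{PR} fails at these folds. The slow drift may cross infinitely many of them, with unbounded periods, and it may also be tangent to them or run along them.

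This raises the following problem: for smooth $f$, is the rate of convergence a power of $\eps$, and what is the best exponent? To our knowledge the problem has remained open. Our aim is to show that the answer is exactly $\sqrt{\eps}$.

We prove three results. The first is an averaging theorem for slowly drifting circle diffeomorphisms, with error $\mathcal{O}(\sqrt{\eps})$ per period (Theorem \ref{thm:averaging}). The second is the resulting estimate for \eqref{eq:main} (Theorem \ref{thm:main}). The third is an elementary family of examples which shows that the exponent is optimal and that some smoothness is necessary (Proposition \ref{prop:sharp}).

The starting point is Vo's treatment of torus canards \cite{Vo}. Near a fold of limit cycles, he passes to a frame that moves with the cycle and rescales the normal direction by the Floquet solution. This removes the linear term, and averaging leaves a scalar fold equation with slowly varying coefficients. We carry out this reduction near every resonance of order $q\lesssim\eps^{-1/4}$, with explicit dependence on $q$. The slow drift is amplified by at most $q^3$, and with this bound the error committed at a fold turns out to be independent of its period.

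\begin{remark}
Several tools come from the theory of circle maps. These are the Denjoy--Koksma inequality \cite{Herman}, the Schwarzian estimates of Herman and Yoccoz \cite{Herman,Yoccoz}, and the renormalization of a commuting pair to a circle map. Graczyk \cite{Graczyk} proved that the rotation number is H\"older continuous with exponent $1/2$, and the estimate in Appendix \ref{app:geometry} is of the same nature. His theorem already gives a natural benchmark. Freezing the slow variables for $n$ periods produces an error of order $1/n+\sqrt{n\eps}$ per period, which is at best $\eps^{1/3}$. The passage from $1/3$ to $1/2$ is the main work of this article.
\end{remark}

The article is organized as follows. Section \ref{sec:results} states the two main theorems. Section \ref{sec:fold} classifies the slow drift near a single locking region. In Section \ref{sec:homogenization}, we apply the averaging theorem to \eqref{eq:main} and to transport equations, and give the examples. The averaging theorem is proved in Section \ref{sec:proof}. We close in Section \ref{sec:discussion} with a summary and some open problems.

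%---------------------------------------------------------------------------------
\section{Averaging Method for Slowly Drifting Rotation Numbers}\label{sec:results}
%---------------------------------------------------------------------------------

In Section \ref{subsec:setup}, we list our assumptions and state the homogenization theorem. In Section \ref{subsec:averaging}, we state the averaging theorem on which it rests.

\subsection{Setup of the Homogenization Problem}\label{subsec:setup}

\begin{ass}\label{ass:smooth}
The function $f(x,\tau,u,t)$ is of class $C^3$ on $\R^4$ and has period one in $x$ and in $\tau$. It is bounded, together with its derivatives up to order three.
\end{ass}

\begin{ass}\label{ass:monotone}
The function $f$ is non-increasing in $u$.
\end{ass}

Assumption \ref{ass:monotone} is the structural hypothesis of \cite{IM}. It holds in particular when $f$ does not depend on $u$.

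By a \emph{lift} we mean an increasing homeomorphism $F$ of $\R$ with $F(x+1)=F(x)+1$. Its rotation number $\rho$ satisfies $|F^n(x)-x-n\rho|<1$ for all $x\in\R$ and $n\in\Z$. Let $F_{u,t}$ be the map from $\tau=0$ to $\tau=1$ of the layer problem
\[
\frac{dx}{d\tau}=f(x,\tau,u,t),
\]
in which $u$ and $t$ are parameters, and let $\overline f(u,t)$ be its rotation number. The function $\overline f$ is bounded, continuous, and non-increasing in $u$. Hence \eqref{eq:effective} has a unique solution for $t\ge0$.

\begin{theorem}[\textbf{Optimal Rate of Homogenization}]\label{thm:main}
Under Assumptions \ref{ass:smooth} and \ref{ass:monotone}, for all $u_0\in\R$, $0<\eps\le1/2$ and $t\ge0$,
\[
|u^{\eps}(t)-u^0(t)|\le C(1+t)\sqrt{\eps}.
\]
The constant $C$ depends only on the bounds in Assumption \ref{ass:smooth}.
\end{theorem}

We deduce this from the next theorem in Section \ref{subsec:mainproof}.

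\subsection{Averaging Theorem for Circle Diffeomorphisms}\label{subsec:averaging}

\begin{definition}
Let $K\ge1$. A $C^2$ family of lifts $F_t$, with $t$ in an interval $J$, is \emph{$K$-bounded} if $F_t'\ge1/K$, and if $F_t(x)-x$ and its partial derivatives in $(x,t)$ up to order two are bounded by $K$.
\end{definition}

We write $a\lesssim b$ or $a=\mathcal{O}(b)$ when $|a|\le Cb$ with $C$ depending only on $K$, and $a\asymp b$ when $a\lesssim b\lesssim a$.

\begin{theorem}[\textbf{Averaging Through All Resonances}]\label{thm:averaging}
Let $F_t$, $t\in J$, be $K$-bounded and of class $C^3$ in $x$, with $|F_t'''|\le K$. Let $\rho(t)$ be the rotation number of $F_t$. Suppose that $0<\eps\le1/2$, that $t_n=t_0+n\eps\in J$ for $0\le n\le N$, and that
\begin{equation}\label{eq:pseudo}
|x_{n+1}-F_{t_n}(x_n)|\le K\eps,\qquad 0\le n<N.
\end{equation}
Then
\[
\Big|x_N-x_0-\sum_{n=0}^{N-1}\rho(t_n)\Big|\lesssim N\sqrt{\eps}+\log^2\eps .
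\]
\end{theorem}

The proof is in Section \ref{sec:proof}. Near each resonance, a moving frame converts the problem into one with a small rotation number, which is solved in Section \ref{sec:fold}. It then remains to count how often each resonance can be visited.

\begin{remark}\label{rem:holder}
Take the family to be constant, let $x_n$ be an orbit of a second lift, and let $N\to\infty$. This recovers Graczyk's H\"older estimate in a uniform form. In particular, under Assumption \ref{ass:smooth},
\begin{equation}\label{eq:holder}
|\overline f(u,t)-\overline f(u',t')|\le C\big(|u-u'|+|t-t'|\big)^{1/2}.
\end{equation}
\end{remark}

%---------------------------------------------------------------------------------
\section{Classification of the Slow Drift Near a Fold of Limit Cycles}\label{sec:fold}
%---------------------------------------------------------------------------------

This section treats the locking region of rotation number zero. In Section \ref{subsec:types}, we introduce three types of slow time interval. We describe the dynamics on each in Section \ref{subsec:dynamics}, and show in Section \ref{subsec:partition} that few such intervals are needed to cover any stretch of slow time.

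\subsection{Forward, Backward \& Locked Intervals}\label{subsec:types}

Let $g_s$, $s\in S$, be a $K$-bounded family with rotation number $\varrho(s)$. Put
\[
\Delta(\xi,s)=g_s(\xi)-\xi,\qquad m(s)=\min_\xi\Delta(\xi,s),\qquad M(s)=\max_\xi\Delta(\xi,s).
\]
The map $g_s$ has a fixed point when $m\le0\le M$, and the folds that bound this region occur at $m=0$ and $M=0$. We do not assume that they are non-degenerate.

\begin{definition}[\textbf{Regular Intervals}]
Let $0<d\le1/2$. A closed interval $I\subset S$ with $|I|\le d$ is \emph{$d$-regular} if it is
\begin{itemize}\setlength{\itemsep}{0pt}
\item \emph{forward}: $m\ge d^2$ on $I$, and $|I|\,|\partial_s\Delta|\le2K|\Delta|$ on $\R\times I$;
\item \emph{backward}: $M\le-d^2$ on $I$, and $|I|\,|\partial_s\Delta|\le2K|\Delta|$ on $\R\times I$; or
\item \emph{locked}: $m\le2d^2$ and $M\ge-2d^2$ on $I$.
\end{itemize}
\end{definition}

A single point is always $d$-regular. The reflection $\xi\mapsto-\xi$ exchanges the first two types.

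\subsection{Dynamics on a Regular Interval}\label{subsec:dynamics}

\begin{lemma}\label{lem:regular}
Let $I$ be $d$-regular, let $s_0\le\dots\le s_{n-1}$ lie in $I$, and suppose $|\xi_{j+1}-g_{s_j}(\xi_j)|\le d^2/(2K)$ for $0\le j<n$. Then
\begin{equation}\label{eq:regular}
\Big|\xi_n-\xi_0-\sum_{j<n}\varrho(s_j)\Big|\lesssim1+\sum_{j<n}\big(d+\varrho(s_j)^2\big).
\end{equation}
If $I$ is locked, then $|\varrho|\lesssim d$ on $I$. If $I$ is forward or backward, then $(\xi_j)$ is strictly monotone and $\max_I|\varrho|\lesssim\min_I|\varrho|$.
\end{lemma}

\begin{proof}
\emph{Forward intervals.} A prime denotes $\partial_\xi$. Since $\Delta>0$ and $|\Delta''|\le K$, we have Glaeser's inequality $\Delta'^2\le2K\Delta$ \cite{Glaeser}. Define
\[
T(s)=\int_0^1\frac{dy}{\Delta(y,s)},\qquad
\Theta(\xi,s)=\frac1{T(s)}\left(\int_0^\xi\frac{dy}{\Delta(y,s)}+\frac12\log\Delta(\xi,s)\right).
\]
At distance $y$ from a minimum point, $\Delta\le m+Ky^2/2$. Hence $T\gtrsim m^{-1/2}$, and the periodic function $\Theta-\xi$ is $\mathcal{O}(1)$. The bound on $\partial_s\Delta$ shows that $T$ varies by a bounded factor on $I$, and that $|I|\,|\partial_s\Theta|\lesssim1$.

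Fix $j$, evaluate $\Delta$ and $\Delta'$ at $(\xi_j,s_j)$, and write $w=\xi_{j+1}-\xi_j=\Delta+e$. Then $|e|\le\Delta/(2K)$, so $w\asymp\Delta$ and $w>0$. From $g'\ge1/K$ we get $g(y)-y\ge\Delta/K$ on $[\xi_j,g\xi_j]$, and likewise $g(y)-y\ge\Delta/K^2$ on $[g\xi_j,g^2\xi_j]$. These two intervals cover $[\xi_j,\xi_{j+1}]$. There, Glaeser's inequality gives $(1/\Delta)''=\mathcal{O}(\Delta^{-2})$ and $(\log\Delta)''=\mathcal{O}(\Delta^{-1})$. By Taylor's formula,
\[
T\,\big[\Theta(\xi_{j+1},s_j)-\Theta(\xi_j,s_j)\big]
=\frac w\Delta-\frac{\Delta'w^2}{2\Delta^2}+\frac{\Delta'w}{2\Delta}+\mathcal{O}(\Delta)
=1+\mathcal{O}\Big(\frac{|e|}{\Delta}+w\Big).
\]
Moreover $|e|/(T\Delta)\lesssim d^2/\sqrt m\le d$. We now sum over $j$. The changes of $s$ contribute $\mathcal{O}(1)$ in total, because the $s_j$ are ordered. With $T_0=T(s_0)$, we obtain
\[
\xi_n-\xi_0=\sum_{j<n}\frac1{T(s_j)}+\mathcal{O}\Big(1+nd+\frac{\xi_n-\xi_0}{T_0}\Big).
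\]
If $T_0$ exceeds a large constant, this gives $\xi_n-\xi_0\lesssim1+nd+n/T_0$. Otherwise the same bound is trivial. Therefore
\[
\xi_n-\xi_0=\sum_{j<n}\frac1{T(s_j)}+\mathcal{O}\big(1+nd+n/T_0^2\big).
\]
For an exact orbit of a single map $g_s$ we have $e=0$, and the term $nd$ is absent. Letting $n\to\infty$ gives $\varrho=1/T+\mathcal{O}(1/T^2)$. It follows that $\varrho\asymp1/T$; for bounded $T$, use $\varrho\ge m\gtrsim T^{-2}$. This proves all the claims for forward intervals, and by reflection for backward ones.

\emph{Locked intervals.} It suffices to prove $\xi_n-\xi_0\lesssim1+nd$ from above. The lower bound follows by reflection, and the bound on $\varrho$ follows by taking exact orbits. We may assume that $d$ is small.

Let $\zeta_j$ be a minimum point of $\Delta(\cdot,s_j)$. If $\partial_s\Delta(\zeta_j,s_j)\le0$, then $\Delta(\zeta_j,s)\le Cd^2$ for all $s\ge s_j$ in $I$. Otherwise this holds for all $s\le s_j$ in $I$. Also $|\Delta'(\zeta_j,s)|\le Kd$ on $I$. Split the indices at the first $j$ for which the first alternative occurs. On each of the two resulting ranges there is a single point $\zeta$ such that $\Delta\le Cd^2$ on $[\zeta,\zeta+d]$ at all the times $s_j$ of that range. Since $g_s$ is increasing, $\xi_j\le\zeta+d$ implies $\xi_{j+1}\le\max(\xi_j,\zeta)+Cd^2$. So the sequence needs $\gtrsim1/d$ steps to cross each integer translate of $[\zeta,\zeta+d]$, which gives the bound.
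\end{proof}

\begin{corollary}\label{cor:frozen}
If $|s'-s|\le d^2/(2K^2)$, then $|\varrho(s')-\varrho(s)|\lesssim d+\varrho(s)^2$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:regular} with $I=\{s\}$ to an orbit of $g_{s'}$, and let $n\to\infty$.
\end{proof}

\subsection{Counting Regular Intervals}\label{subsec:partition}

The next lemma expresses the fact that a fold cannot be crossed both quickly and often. It is here that we use the second derivative in slow time.

\begin{lemma}\label{lem:partition}
A compact interval $S'\subset S$ can be divided into $\mathcal{O}(|S'|/d+\log(1/d))$ intervals that are $d$-regular.
\end{lemma}

\begin{proof}
Divide $S'$ into at most $1+|S'|/d$ equal intervals of length at most $d$. Then repeatedly bisect those that are not regular. An interval of length at most $d^2/K$ is regular, since $|\partial_s\Delta|\le K$, so the process stops. We claim that the number of non-regular intervals of length $l$ is $\mathcal{O}(1+|S'|\,l/d^2)$. Summing over the dyadic lengths then proves the lemma.

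The claim is trivial if $l^2>d^2/(8K)$, so assume otherwise. Let $I$ be non-regular of length $l$, and let $\hat I$ be its $l$-neighbourhood. Apart from two intervals, we may assume $\hat I\subset S'$. If $m\ge d^2$ on $\hat I$, then for $s\in I$ the inequalities $\Delta(\xi,s\pm l)>0$ give
\[
l\,|\partial_s\Delta|\le\Delta+Kl^2/2\le2K\Delta,
\]
and $I$ would be forward. So $m<d^2$ somewhere on $\hat I$. Similarly, $M>-d^2$ somewhere on $\hat I$. As $I$ is not locked, up to reflections of $\xi$ and $s$ there are $s_1<s_2$ with
\[
s_1\in\hat I,\qquad s_2\in I,\qquad m(s_1)<d^2,\qquad m(s_2)>2d^2 .
\]
Let $\zeta$ minimize $\Delta(\cdot,s_1)$. Then $\partial_s\Delta(\zeta,\cdot)\ge d^2/(2l)$ at some point of $[s_1,s_2]$. Put $\lambda=d^2/(4Kl)$. Since $K(2l+\lambda)\le d^2/(2l)$, this derivative is non-negative on $[s_1-\lambda,s_1]\cap S'$, and so $m<d^2$ there. Any other interval of the same kind to the left of $I$ is therefore either within distance $l$ of $I$, or has its point $s_2$ to the left of $s_1-\lambda$. There are thus $\mathcal{O}(1+|S'|/\lambda)$ such intervals.
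\end{proof}

%---------------------------------------------------------------------------------
\section{Application to Periodic Homogenization}\label{sec:homogenization}
%---------------------------------------------------------------------------------

We now use Theorem \ref{thm:averaging} to prove Theorem \ref{thm:main} (Section \ref{subsec:mainproof}) and its analogue for transport equations (Section \ref{subsec:transport}). In Section \ref{subsec:sharp}, we show that the rate is attained.

\subsection{The Upper Bound}\label{subsec:mainproof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:holder}, $\dot u^0$ is H\"older continuous with exponent $1/2$. Its regularity is too low to use $u^0$ as the slow path in Theorem \ref{thm:averaging}, so we interpolate. The piecewise linear interpolant of $u^0$ on a mesh of size $\eps^{1/3}$ is within $\mathcal{O}((\eps^{1/3})^{3/2})=\mathcal{O}(\sqrt{\eps})$ of $u^0$. Adding a constant, we obtain a piecewise linear function $U$ with bounded slopes and
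\[
u^0\le U\le u^0+C\sqrt{\eps}.
\]

Suppose that $u^{\eps}(t)>U(t)$, and let $t_-\in[0,t)$ be the last earlier time at which $u^{\eps}=U$. By Assumption \ref{ass:monotone} and the comparison principle, $u^{\eps}\le w$ on $[t_-,t]$, where
\[
\dot w(\sigma)=f\big(w/\eps,\sigma/\eps,U(\sigma),\sigma\big),\qquad w(t_-)=U(t_-).
\]
On each mesh interval, the family $F_{U(\sigma),\sigma}$ satisfies the hypotheses of Theorem \ref{thm:averaging} with a fixed $K$, and $x_n=w(n\eps)/\eps$ satisfies \eqref{eq:pseudo}. For $a<b$ in one mesh interval, we conclude that
\[
w(b)-w(a)=\int_a^b\overline f(U(\sigma),\sigma)\,d\sigma+\mathcal{O}\big((b-a)\sqrt{\eps}+\eps\log^2\eps\big).
\]
Here \eqref{eq:holder} was used to replace the Riemann sum by the integral, and incomplete periods contribute $\mathcal{O}(\eps)$. There are $\mathcal{O}(1+t\eps^{-1/3})$ mesh intervals, and $\eps^{2/3}\log^2\eps\lesssim\sqrt{\eps}$. Since $\overline f(U,\sigma)\le\overline f(u^0,\sigma)$, summation gives
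\[
u^{\eps}(t)\le U(t_-)+u^0(t)-u^0(t_-)+C(1+t)\sqrt{\eps}\le u^0(t)+C'(1+t)\sqrt{\eps}.
\]
The lower bound is proved in the same way, with the interpolant shifted downwards.
\end{proof}

\subsection{Transport Equations}\label{subsec:transport}

Let $a(x,\tau,y,t)$ satisfy Assumption \ref{ass:smooth} and be non-decreasing in $y$, and let $\overline a(y,t)$ be its rotation number. Consider
\[
\partial_tw^{\eps}+a(y/\eps,t/\eps,y,t)\,\partial_yw^{\eps}=0,\qquad w^{\eps}(\cdot,0)=w_0,
\]
with $w_0$ Lipschitz. The field $\overline a$ has unique backward characteristics. Let $w^0$ be obtained by transporting $w_0$ along them.

\begin{corollary}
For all $y\in\R$ and $t\ge0$, we have $|w^{\eps}(y,t)-w^0(y,t)|\le C\operatorname{Lip}(w_0)(1+t)\sqrt{\eps}$.
\end{corollary}

\begin{proof}
The backward characteristic from $(y,t)$ solves \eqref{eq:main} with $f(x,\tau,u,\sigma)=-a(x,t/\eps-\tau,u,t-\sigma)$. This function satisfies Assumptions \ref{ass:smooth} and \ref{ass:monotone} with bounds independent of $t$ and $\eps$, and its rotation number is $-\overline a(u,t-\sigma)$. Apply Theorem \ref{thm:main}.
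\end{proof}

\subsection{Sharpness: Drift Along a Fold}\label{subsec:sharp}

\begin{proposition}\label{prop:sharp}
Let $1\le\gamma\le2$, $f=|\sin\pi(x+t)|^{\gamma}$, and $u_0=0$. Then $u^0=0$ and $u^{\eps}(t)=\omega_{\eps}t+\mathcal{O}(\eps(1+t))$, where
\[
\omega_{\eps}=\sqrt{\eps+\eps^2}\ \ (\gamma=2),\qquad
\omega_{\eps}\asymp\eps^{1-1/\gamma}\ \ (1<\gamma<2),\qquad
\omega_{\eps}\asymp1/|\log\eps|\ \ (\gamma=1),
\]
with constants depending on $\gamma$.
\end{proposition}

\begin{proof}
The layer problem has the constant solution $x=-t$, so $\overline f=0$. The variable $y=u^{\eps}/\eps+t$ satisfies $dy/d\tau=|\sin\pi y|^{\gamma}+\eps$. Hence $|y-\omega_{\eps}\tau|<1$, where $1/\omega_{\eps}=\int_0^1(|\sin\pi y|^{\gamma}+\eps)^{-1}dy$. Evaluating this integral gives the three cases.
\end{proof}

For $\gamma=2$, the function $f$ is a trigonometric polynomial, so Theorem \ref{thm:main} is optimal in both $\eps$ and $t$. The slow drift in this example is tangent to the manifold of folded cycles at every instant, which is the condition that defines a toral folded singularity in \cite{Vo}. The other values of $\gamma$ show that the theorem fails in every H\"older class below $C^{1,1}$, and that the logarithmic rate of \cite{IM} is attained at fixed times for Lipschitz data.

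%---------------------------------------------------------------------------------
\section{Proof of the Averaging Theorem}\label{sec:proof}
%---------------------------------------------------------------------------------

We build the moving frame in Section \ref{subsec:frame}, use it to reduce a resonance of any order to the setting of Section \ref{sec:fold} in Section \ref{subsec:reduction}, and sum over resonances in Section \ref{subsec:sum}. We may assume that $\eps$ is small, since each step contributes a bounded error.

The phase will be measured by
\[
h_t(x)=\sup_{j\in\Z}\big(F_t^j(x)-j\rho(t)\big)-\text{const},\qquad h_t(0)=0 .
\]
This function is non-decreasing, though possibly discontinuous. It satisfies $h_t(x+1)=h_t(x)+1$ and $h_t\circ F_t=h_t+\rho(t)$. Put
\[
\E(a,b)=h_{t_b}(x_b)-h_{t_a}(x_a)-\sum_{a\le n<b}\rho(t_n).
\]
This error is additive over consecutive ranges of indices. Since $|h_t(x)-x|\le1$, it is enough to bound $\E(0,N)$.

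\subsection{The Moving Frame}\label{subsec:frame}

Fix $t_*\in J$, write $F=F_{t_*}$, and let $p/q$ be a continued fraction convergent of $\rho(t_*)$. If $q\ge2$, let $p'/q'$ be the preceding convergent, and let $B$ be whichever of $F^{q'}-p'$ and its inverse moves points to the right. If $q=1$, let $B(x)=x+1$. In both cases $B=F^r-k$ for integers $r,k$ with $|r|<q$ and $rp-kq=1$. Define
\[
G_t=F_t^q-p,\qquad B_t=F_t^r-k,\qquad\theta(t)=q\rho(t)-p,\qquad\beta(t)=r\rho(t)-k .
\]
Then $\theta$ and $\beta$ are the rotation numbers of $G_t$ and $B_t$, and
\begin{equation}\label{eq:det}
q\beta-r\theta=1,\qquad \frac1{2q}\le\beta(t_*)\le\frac1q,\qquad|\theta(t_*)|\le\beta(t_*).
\end{equation}
Write $R_i(z)=[B^{-i}z,B^iz]$. The following bounds are proved in Appendix \ref{app:geometry}.

\begin{lemma}\label{lem:geometry}
Uniformly in $z\in\R$ and in the convergent:
\begin{enumerate}\setlength{\itemsep}{0pt}
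\item[(i)] $B'\asymp1$ and $(F^q)'\asymp1$;
\item[(ii)] $\sum_{|j|\le20q}(BF^jz-F^jz)\lesssim1$;
\item[(iii)] for $|j|\le20q$, the derivative $(F^j)'$ varies by a bounded factor on $R_{20}(z)$;
\item[(iv)] $Bz-z\gtrsim q^{-2}$.
\end{enumerate}
\end{lemma}

Given $z$, we follow its orbit and rescale by the solution of the linearized equation. For $|j|\le20q$, put
\[
y_j=F^jz,\qquad\ell_j=(F^j)'(z)\,(Bz-z).
\]
By Lemma \ref{lem:geometry}, $\ell_j\asymp By_j-y_j$, so $\ell_j\gtrsim q^{-2}$ and $\sum_j\ell_j\lesssim1$. Use the coordinates $x=y_j+\ell_jX$ at step $j$, and $t=t_*+q^{-3}s$. One step of the dynamics becomes
\[
\mathcal F_j(X,s)=\frac{F_t(y_j+\ell_jX)-y_{j+1}}{\ell_{j+1}},\qquad\mathcal F_j(0,0)=0,\quad\partial_X\mathcal F_j(0,0)=1 .
\]
For bounded $X$ and $|s|\le1$, differentiation gives
\begin{equation}\label{eq:frame}
\|\mathcal F_j-X\|_{C^2}+\|\log\partial_X\mathcal F_j\|_{C^0}\lesssim\ell_j+\frac1{q^3\ell_j}\lesssim\ell_j+\frac1q ,
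\end{equation}
and similarly for the inverse steps. The sum of the right-hand sides over $|j|\le20q$ is $\mathcal{O}(1)$. An error $K\eps$ in $x$ is an error $\mathcal{O}(\eps q^2)$ in $X$, and $s$ advances by $\eps q^3$ per step.

By (i) and (iii), the orbits at $s=0$ of the points of $R_{20}(z)$ have bounded $X$. Let $c_1>0$ be a small constant, and suppose from now on that
\[
\eps q^4\le c_1,\qquad W=\{t\in J:|t-t_*|\le c_1q^{-3}\}.
\]
The chain rule and the discrete Gronwall inequality, applied to \eqref{eq:frame}, give two facts. Their implied constants do not depend on $c_1$.
\begin{enumerate}
\item[(F1)] For $|j|\le20q$ and $t\in W$, the map $F_t^j$ on $R_{20}(z)$, written in the frame, has $C^2$ norm $\mathcal{O}(1)$ in $(X,s)$ and $X$-derivative $\asymp1$. In particular, it is within $\mathcal{O}(c_1)$ of its value at $s=0$.
\item[(F2)] If $x_a\in R_{20}(z)$, $0\le j\le2q$, and $t_a,t_{a+j}\in W$, then $x_{a+j}=F_{t_a}^j(x_a)+\mathcal{O}(\eps q^4\ell_j)$.
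\end{enumerate}

\begin{remark}
This frame is the discrete form of the substitution $r=\Phi\tilde r$ in \cite{Vo}. The sums $\sum\ell_j$ and $\sum1/\ell_j$ bound the averaged quadratic coefficient and the averaged coefficient of the slow variable in the fold equation obtained there. Lemma \ref{lem:geometry} says that they are $\mathcal{O}(1)$ and $\mathcal{O}(q^3)$.
\end{remark}

\begin{lemma}\label{lem:short}
For $t\in W$, we have $|\rho(t)-\rho(t_*)|\le q^{-2}$. If $t_a,t_b\in W$ and $0\le b-a\le2q$, then $\E(a,b)=\mathcal{O}(1/q)$.
\end{lemma}

\begin{proof}
Write $h=h_{t_*}$, and let $0\le j\le2q$. By (F1), if $c_1$ is small then $F_t^jz\in R_1(F^jz)$. Hence
\[
|h(F_t^jz)-h(z)-j\rho(t_*)|\le\beta(t_*)\le1/q .
\]
Taking $j=q$ and iterating proves the first claim.

At the points $F_t^j(0)+i$, with $0\le j<q$ and $i\in\Z$, both $h$ and $h_t$ now equal $jp/q+i+\mathcal{O}(1/q)$. The numbers $jp/q+i$ run through $\Z/q$, and both functions are monotone. So $h_t-h=\mathcal{O}(1/q)$ everywhere. Finally, (F1) and (F2) with $z=x_a$ give $x_b\in R_1(F^{b-a}x_a)$, so that $h(x_b)=h(x_a)+(b-a)\rho(t_*)+\mathcal{O}(1/q)$. These estimates together prove the second claim.
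\end{proof}

\subsection{Reduction to a Fold of Period One}\label{subsec:reduction}

We now take $z=0$, and write $R_i=R_i(0)$ and $\ell=B(0)$.

\begin{lemma}\label{lem:normal}
For $t\in W$ there is an increasing diffeomorphism $\varphi_t$ of $\R$ with $\varphi_t(0)=0$ and $\varphi_t\circ B_t=\varphi_t+1$. On $R_8$, it has $C^2$ norm $\mathcal{O}(1)$ as a function of $(x/\ell,s)$, and $\varphi_t'\asymp1/\ell$. The maps
\[
g_s=\varphi_t\circ G_t\circ\varphi_t^{-1}
\]
form a $K'$-bounded family, where $K'$ depends only on $K$. Their rotation number $\varrho$ satisfies
\begin{equation}\label{eq:varrho}
\varrho=\theta/\beta,\qquad\beta=1/(q-r\varrho).
\end{equation}
\end{lemma}

\begin{proof}
By (F1), $B_ty-y\ge(By-y)/2>0$ for all $y$, so $\beta(t)>0$. Let $\chi$ be an affine rescaling of a fixed smooth step function. We take $\chi=0$ to the left of $B^{-1}(0)$, $\chi=1$ to the right of $B^2(0)$, and $\chi'>0$ in between. Define
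\[
\varphi_t(x)=\sum_{i\in\Z}\big[\chi(B_t^{-i}x)-\chi(B_t^{-i}0)\big].
\]
The sum is locally finite, and telescoping gives $\varphi_t\circ B_t=\varphi_t+1$. On $R_8$ only the terms with $|i|\le12$ contribute, and these are controlled by (F1) and Lemma \ref{lem:geometry}(i). Every orbit of $B_t$ meets $[0,B_t0]$, where $\chi'\asymp1/\ell$. This proves the bounds on $\varphi_t$.

Since $G_t$ commutes with $B_t$, the map $g_s$ is a lift. By \eqref{eq:det} and (F1), $G_t$ maps $\varphi_t^{-1}[0,1]=[0,B_t0]$ into $R_5$. The bounds on $g_s$ then follow from (F1). Comparing the displacements of $h_t$ under iterates of $G_t$ and of $B_t$ gives $\varrho=\theta/\beta$. The second identity follows from \eqref{eq:det}.
\end{proof}

Set $d=\Lambda q^2\sqrt{\eps}$. We choose the constant $\Lambda$ so large that the errors $\mathcal{O}(\eps q^4)$ below are admissible in Lemma \ref{lem:regular} and Corollary \ref{cor:frozen} for the family $g_s$.

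\begin{lemma}\label{lem:piece}
Let $I\subset W$ be an interval that is $d$-regular for $g_s$ when written in the variable $s$, and suppose $|\varrho|\le\eta$ on $I$. If $d$ and $\eta$ are smaller than a constant depending only on $K$, then for $t_a\le t_b$ in $I$,
\[
|\E(a,b)|\lesssim\frac1q+(b-a)\Big(\sqrt{\eps}+\frac{\eta^2}{q^2}\Big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:short}, we may assume $b-a>2q$. Put $\gamma=d+\eta^2$.

\emph{Step 1: returns to the base interval.} For some $0\le j<q$, the number $h_{t_*}(x_a)+j\rho(t_*)$ is within $3/(2q)<4\beta(t_*)$ of an integer $P_0$. Then $F^jx_a-P_0\in R_4$. Put $n_0=a+j$. By (F1) and (F2), the number $v_0=\varphi_{t_{n_0}}(x_{n_0}-P_0)$ satisfies $|v_0|\le5$.

Given $n_j$, $P_j$ and $v_j$, let $e_j=-1$ if $v_j>4$, let $e_j=1$ if $v_j<-4$, and let $e_j=0$ otherwise. Define
\[
n_{j+1}=n_j+q+e_jr,\qquad P_{j+1}=P_j+p+e_jk,\qquad v_{j+1}=\varphi_{t_{n_{j+1}}}(x_{n_{j+1}}-P_{j+1}).
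\]
Each block has between $1$ and $2q$ steps. We stop at the last index $L$ with $n_L\le b$. Let $s_j$ correspond to $t_{n_j}$, and use the subscript $j$ for values at that time. The frozen map of block $j$ is $G_tB_t^{e_j}$. So (F2) and Lemma \ref{lem:normal} give, as long as $|v_j|\le5$,
\begin{equation}\label{eq:blocks}
v_{j+1}=g_{s_j}(v_j)+e_j+\mathcal{O}(\eps q^4).
\end{equation}
Because $|\varrho|<1/2$, we have $|g^2(\xi)-\xi|<1$. With $g'\ge1/K'$, this yields $|g(\xi)-\xi|\le K'/(K'+1)$. Thus $|v_{j+1}-v_j-e_j|<1$ for small $d$, and $|v_j|\le5$ for all $j$ by induction.

\emph{Step 2: applying the fold estimate.} By \eqref{eq:blocks}, the sequence $\xi_j=v_j-\sum_{i<j}e_i$ satisfies the hypothesis of Lemma \ref{lem:regular}. Writing $E=\sum_{j<L}e_j$, we obtain
\begin{equation}\label{eq:crossings}
\sum_{j<L}(\varrho_j+e_j)=\mathcal{O}(1+L\gamma),\qquad|E|\lesssim1+L(\eta+d).
\end{equation}
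For small $d$ and $\eta$, this gives $|E|\le L/2+C$. Since $n_L-n_0=Lq+Er$, it follows that $L\lesssim(b-a)/q$.

We also have
\begin{equation}\label{eq:second}
\sum_{j<L}|\varrho_j|\big(|\varrho_j|+|e_j|\big)\lesssim1+L\gamma .
\end{equation}
If $I$ is locked, this holds because $|\varrho_j|\lesssim d$. Otherwise $(\xi_j)$ is monotone, so all the non-zero $e_j$ with $j\ge1$ have the same sign. Then $\sum|e_j|\le|E|+2$, and \eqref{eq:second} follows from \eqref{eq:crossings}.

\emph{Step 3: returning to the original phase.} Within one block, $s$ changes by at most $2\eps q^4$. By Corollary \ref{cor:frozen} and \eqref{eq:varrho}, $\rho$ changes by $\mathcal{O}(\gamma/q^2)$. Also $h_{t_{n_j}}(x_{n_j})=P_j+\mathcal{O}(1/q)$, because $|v_j|\le5$ and $\beta_j\le2/q$. Therefore
\begin{align*}
\E(n_0,n_L)&=\sum_{j<L}\big[p+e_jk-(q+e_jr)\rho_j\big]+\mathcal{O}\Big(\frac{1+L\gamma}q\Big)\\
&=-\sum_{j<L}\beta_j(\varrho_j+e_j)+\mathcal{O}\Big(\frac{1+L\gamma}q\Big).
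\end{align*}
By \eqref{eq:varrho}, $\beta_j=1/q+\mathcal{O}(|\varrho_j|/q)$. So \eqref{eq:crossings} and \eqref{eq:second} show that the last sum is also $\mathcal{O}((1+L\gamma)/q)$. Lemma \ref{lem:short} bounds $\E(a,n_0)$ and $\E(n_L,b)$ by $\mathcal{O}(1/q)$. Since $L\gamma/q\lesssim(b-a)(\sqrt{\eps}+\eta^2/q^2)$, the lemma follows.
\end{proof}

\subsection{Summation Over Resonances}\label{subsec:sum}

\begin{proof}[Proof of Theorem \ref{thm:averaging}]
Let $Q=(c_1/\eps)^{1/4}$. We use a large constant $H$, fixed in Step 2, and a constant $c_2\le1/2$ that is small in terms of $H$. Both depend only on $K$.

\emph{Step 1: dividing the orbit into runs.} We divide $0,\dots,N$ into consecutive runs. Suppose that a run starts at the index $a<N$. Put $t_*=t_a$, and let $p/q$ be the last convergent of $\rho(t_*)$ with $q\le Q$. Then $|\theta(t_*)|\le1/Q$.

If $q>c_2Q$, the run lasts for $q$ steps, or until $N$. By Lemma \ref{lem:short}, its error is $\mathcal{O}(1/q)=\mathcal{O}(q\sqrt{\eps})$. All such runs together contribute $\mathcal{O}(N\sqrt{\eps}+1)$.

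If $q\le c_2Q$, we call the run a \emph{visit} to $p/q$. Let $I_*$ be the largest interval that starts at $t_*$, is contained in $[t_*,\min(t_N,t_*+c_1q^{-3}/2)]$, and on which $|\theta|\le H/Q$. The visit ends at the first index $b>a$ with $t_b\notin I_*$, or at $N$.

By \eqref{eq:det} and \eqref{eq:varrho}, we have $|\varrho|\le\eta:=2Hq/Q$ on $I_*$. Both $\eta$ and $d\asymp(q/Q)^2$ are small, and $\eta^2/q^2\lesssim\sqrt{\eps}$. Lemma \ref{lem:partition} divides $I_*$ into $\mathcal{O}(q^3|I_*|/d+\log(Q/q))$ regular intervals. We apply Lemma \ref{lem:piece} on each of them, and Lemma \ref{lem:short} to the single steps that leave them. Since $|I_*|\le(b-a)\eps$, this gives
\begin{equation}\label{eq:visit}
|\E(a,b)|\lesssim(b-a)\sqrt{\eps}+\frac1q\log\frac Qq .
\end{equation}
The first terms add up to $\mathcal{O}(N\sqrt{\eps})$. To add up the second terms, we must count the visits.

\emph{Step 2: counting visits.} Consider the denominators with $2^i\le q<2^{i+1}$. Cut $[t_0,t_N]$ into $\mathcal{O}(1+8^iN\eps)$ cells of length at most $c_12^{-3i-4}$. If one such visit starts in a cell, then $\rho$ varies by $\mathcal{O}(4^{-i})$ on that cell, by Lemma \ref{lem:short}. Each fraction whose visit starts there is within $4^{-i}$ of a value of $\rho$ on the cell, and distinct fractions are at least $4^{-i-1}$ apart. So only $\mathcal{O}(1)$ fractions occur in each cell.

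Fix one of them, and form the family $g_s$ at the start of its first visit in the cell. The cell lies in the corresponding window $W$. Apply Lemma \ref{lem:partition} to the cell, this time with the larger parameter $q/Q$ in place of $d$. Suppose that a visit to $p/q$ starts in one of the resulting pieces. At that time $|\theta|\le1/Q$, so $|\varrho|\le2q/Q$. By the last two assertions of Lemma \ref{lem:regular}, $|\varrho|\le Cq/Q$ on the entire piece, where $C$ depends only on $K$. By \eqref{eq:varrho}, $|\theta|\le2C/Q$ there.

We now fix $H=2C+1$. The visit then cannot end within that piece, unless it reaches $N$. So each piece contains the start of at most one visit to $p/q$. Adding over the cells, the number of visits with $2^i\le q<2^{i+1}$ is
\[
\lesssim\frac{8^iN\eps}{2^i/Q}+(1+8^iN\eps)\log\frac Q{2^i}\lesssim4^iQN\eps+\log Q .
\]

\emph{Step 3: summation.} The total of the second terms in \eqref{eq:visit} is therefore
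\[
\lesssim\sum_{2^i\le c_2Q}2^{-i}\log\frac Q{2^i}\,\big(4^iQN\eps+\log Q\big)\lesssim Q^2N\eps+\log^2Q\lesssim N\sqrt{\eps}+\log^2\eps .\qedhere
\]
\end{proof}

%---------------------------------------------------------------------------------
\section{Discussion}\label{sec:discussion}
%---------------------------------------------------------------------------------

\subsection{Summary of Main Results}

We have determined the optimal rate of homogenization for \eqref{eq:main} with smooth data. The error is at most $C(1+t)\sqrt{\eps}$ for every initial condition, and a trigonometric polynomial attains this order. The exponent comes from a balance of scales. At a resonance of order $q$, the slow variable of the reduced fold problem advances by $\eps q^4$ per return. This produces an error $q^2\sqrt{\eps}$ in the reduced rotation number, which is worth $q^{-2}$ times as much in the original one. The period cancels, so no fold is worse than the simplest one.

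\subsection{Relation to Classical Averaging and Torus Canards}

The theorem of Pontryagin and Rodygin \cite{PR} concerns hyperbolic cycles, and the reduction in \cite{Vo} concerns a neighbourhood of one non-degenerate fold. Theorem \ref{thm:averaging} allows infinitely many folds, of any period and degeneracy. It uses the change of variables of \cite{Vo}, but none of the error estimates of that paper.

The order $\sqrt{\eps}$ is familiar from the work of Arnold and Neishtadt on two-frequency systems (see \cite{Neishtadt}). There the fast flow is linear, the frequency ratio drifts at non-zero speed, and the estimate applies to general slow variables. Our estimate applies only to the accumulated phase, but it allows phase-locking and needs no condition on the drift. In particular, it covers canard solutions, which are known to affect the rotation numbers of slow/fast systems on the torus \cite{GI}.

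\subsection{Open Problems}

The third derivative of $F_t$ enters only through Lemma \ref{lem:geometry}(iv), while Proposition \ref{prop:sharp} rules out H\"older classes below $C^{1,1}$. We do not know whether $C^{1,1}$ suffices. We also do not know whether the term $\log^2\eps$ in Theorem \ref{thm:averaging} can be removed.

A second problem is to drop Assumption \ref{ass:monotone}. The effective equation may then have several solutions through one point, and one would like to know which of them the limit selects. A third is to average observables other than the velocity. Their averages depend on which of the coexisting cycles is followed, so a selection rule is needed there as well.

\subsection{Outlook}

The argument separates a local estimate at a fold from a geometric bound on how strongly the slow drift is amplified along a cycle. It may be possible to use the same separation for other order-preserving problems, such as Frenkel--Kontorova chains and the equations with $u/\eps$-periodic Hamiltonians in \cite{ImbertMonneau}. The missing ingredient there is a substitute for Lemma \ref{lem:geometry}.

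%---------------------------------------------------------------------------------
\begin{appendices}
\section{Geometry of Closest Returns}\label{app:geometry}
%---------------------------------------------------------------------------------

In this appendix, we prove Lemma \ref{lem:geometry}. The case $q=1$ is immediate. The arguments for (i)--(iii) are classical \cite{Herman}. We include them because we need rational rotation numbers and uniform constants.

Write $\rho=\rho(t_*)$ and $h=h_{t_*}$. Call $h(y)-h(x)$ the \emph{$h$-length} of $[x,y]$. Let $p_n/q_n$ be the convergents of $\rho$, with $p_{-1}=1$ and $q_{-1}=0$, and put
\[
\vartheta_n=|q_n\rho-p_n|,\qquad D_n(x)=F^{q_n}(x)-x-p_n,\qquad a_n=\min|D_n|,\qquad b_n=\max|D_n|.
\]
The numbers $q_n\rho-p_n$ alternate in sign, $\vartheta_n$ decreases, $\vartheta_{n+2}\le\vartheta_n/2$, and $1/(2q_n)\le\vartheta_{n-1}\le1/q_n$. If $\vartheta_n>0$, then $D_n$ has no zeros, and the interval between $x$ and $x+D_n(x)$ has $h$-length $\vartheta_n$.

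\begin{proof}[Proof of (i)--(iii)]
For $0\le j<q_n$, we have $|j\rho-jp_n/q_n|<1/q_n$. Applying $h$, we see that an interval $I$ of $h$-length $l$ contains $q_nl+\mathcal{O}(1)$ of the points $F^j(z)+i$ with $0\le j<q_n$ and $i\in\Z$. This holds for every $z$, and also with $F^{-1}$ in place of $F$.

It follows that $\log(F^{q_n})'(z)=\sum_{j<q_n}\log F'(F^jz)$ has bounded oscillation in $z$. This function vanishes somewhere, so it is bounded, which gives (i). Integrating the count over $z\in[0,1]$ gives $\sum_{j<q_n}|F^{\pm j}(I)|\lesssim1+q_nl$. The interval $R_{20}(z)$ has $h$-length $\mathcal{O}(1/q)$, so (ii) follows. Since $\log F'$ is Lipschitz, (iii) follows as well.
\end{proof}

\begin{proof}[Proof of (iv)]
It suffices to show that $a_n\gtrsim\vartheta_n^2$ whenever $\vartheta_n>0$. We consider only such indices.

\emph{Step 1: $b_n$ decays geometrically.} We have $b_n\le2$. Two consecutive steps of $F^{q_{n+4}}-p_{n+4}$ starting from $x$ have total $h$-length less than $\vartheta_n$, and they point in the direction of $D_n$. By the derivative bound above, their lengths are comparable. Hence $b_{n+4}\le b_n/(1+c)$, with $c>0$ depending only on $K$.

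\emph{Step 2: the curvature of $D_n$.} By bounded distortion, $(F^j)'(x)\asymp|D_{n-1}(F^jx)|/|D_{n-1}(x)|$ for $j<q_n$. Also $\sum_{j<q_n}|D_{n-1}(F^jx)|\lesssim1$. The chain rule for the Schwarzian derivative $\mathcal S$ then gives
\[
|\mathcal SF^{q_n}|\lesssim\sum_{j<q_n}\big((F^j)'\big)^2\lesssim b_{n-1}/a_{n-1}^2 .
\]
The function $\nu=(\log(F^{q_n})')'$ satisfies $\nu'=\mathcal SF^{q_n}+\nu^2/2$. Evaluating at a maximum of $|\nu|$, as in \cite{Yoccoz}, we obtain
\begin{equation}\label{eq:curvature}
|D_n''|\lesssim\sqrt{b_{n-1}}/a_{n-1}.
\end{equation}

\emph{Step 3: comparing two levels.} Let $n<n'$ and $\lambda=\vartheta_{n'}/\vartheta_n$, and suppose $|D_{n'}''|\le\kappa$. Let $x_0$ minimize $|D_{n'}|$. Consider the interval of length $w=\min(a_n,\sqrt{2a_{n'}/\kappa})$ that starts at $x_0$ and points in the direction of $D_n$. Its $h$-length is at most $\vartheta_n$, and $|D_{n'}|\le2a_{n'}$ on it. So it contains at least $w/(2a_{n'})-1$ consecutive steps of $F^{q_{n'}}-p_{n'}$, each of $h$-length $\vartheta_{n'}$. Therefore $w\le4a_{n'}/\lambda$, that is,
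\begin{equation}\label{eq:twolevels}
a_{n'}\ge\min\Big(\frac{\lambda a_n}4,\frac{\lambda^2}{8\kappa}\Big).
\end{equation}
With $n'=n+1$, \eqref{eq:curvature} and \eqref{eq:twolevels} give
\begin{equation}\label{eq:crude}
a_{n+1}\gtrsim(\vartheta_{n+1}/\vartheta_n)^2a_n .
\end{equation}

\emph{Step 4: removing the constant at deep levels.} Given $n$, let $n'$ be the first index with $\lambda\le1/4$. Then $n'\le n+4$, and \eqref{eq:crude} gives $a_{n'-1}\gtrsim a_n$. By \eqref{eq:curvature}, we may take $\kappa\lesssim\sqrt{b_{n'-1}}/a_n$. By Step 1, there is $n_0$, depending only on $K$, such that $8\kappa\le1/a_n$ when $n\ge n_0$. Then \eqref{eq:twolevels} gives $a_{n'}\ge\lambda^2a_n$, with no loss of a constant.

Now start from $a_{-1}=\vartheta_{-1}=1$. Use \eqref{eq:crude} up to level $n_0$, then Step 4 as many times as possible, and then \eqref{eq:crude} for the at most three levels that remain. This gives $a_n\gtrsim\vartheta_n^2$.
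\end{proof}
\end{appendices}

\begin{thebibliography}{99}\setlength{\itemsep}{1pt}

\bibitem{ACJ} R. Abeyaratne, C. Chu, and R. D. James, Kinetics of materials with wiggly energies: theory and application to the evolution of twinning microstructures in a Cu-Al-Ni shape memory alloy, \emph{Philos. Mag. A} 73 (1996), 457--497.

\bibitem{Glaeser} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable, \emph{Ann. Inst. Fourier} 13 (1963), 203--210.

\bibitem{Graczyk} J. Graczyk, Harmonic scaling for smooth families of diffeomorphisms of the circle, \emph{Nonlinearity} 4 (1991), 935--954.

\bibitem{GI} J. Guckenheimer and Yu. Ilyashenko, The duck and the devil: canards on the staircase, \emph{Mosc. Math. J.} 1 (2001), 27--47.

\bibitem{Herman} M. R. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, \emph{Publ. Math. IH\'ES} 49 (1979), 5--233.

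\bibitem{IM} H. Ibrahim and R. Monneau, On the rate of convergence in periodic homogenization of scalar first-order ordinary differential equations, \emph{SIAM J. Math. Anal.} 42 (2010), 2155--2176.

\bibitem{ImbertMonneau} C. Imbert and R. Monneau, Homogenization of first-order equations with $(u/\eps)$-periodic Hamiltonians. Part I: local equations, \emph{Arch. Ration. Mech. Anal.} 187 (2008), 49--89.

\bibitem{Menon} G. Menon, Gradient systems with wiggly energies and related averaging problems, \emph{Arch. Ration. Mech. Anal.} 162 (2002), 193--246.

\bibitem{Neishtadt} A. I. Neishtadt, Averaging, passage through resonances, and capture into resonance in two-frequency systems, \emph{Russian Math. Surveys} 69 (2014), 771--843.

\bibitem{Ni} P. Ni, Quantitative homogenization of first-order ODEs, preprint (2025).

\bibitem{Piccinini} L. C. Piccinini, Homogeneization problems for ordinary differential equations, \emph{Rend. Circ. Mat. Palermo} 27 (1978), 95--112.

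\bibitem{PR} L. S. Pontryagin and L. V. Rodygin, Approximate solution of a system of ordinary differential equations involving a small parameter in the derivatives, \emph{Soviet Math. Dokl.} 1 (1960), 237--240.

\bibitem{TranYu} H. V. Tran and Y. Yu, Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations, \emph{Indiana Univ. Math. J.} (2025).

\bibitem{Vo} T. Vo, Generic torus canards, \emph{Phys. D} 356--357 (2017), 37--64; arXiv:1606.02366.

\bibitem{Yoccoz} J.-C. Yoccoz, Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne, \emph{Ann. Sci. \'Ecole Norm. Sup.} 17 (1984), 333--359.

\end{thebibliography}

\end{document}
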